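\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Val}{\mathsf{Val}}

\title{\Large Optimal Collective Sampling with Any Number of Faulty Players}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{collective sampling}, $m$ players use a broadcast channel to select an
element of a finite set. A coalition of $t$ computationally unbounded players
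tries to steer the outcome into a target set of density $\mu$, which the other
players do not know. Goldreich, Goldwasser, and Linial showed in 1991 that no
protocol can keep the success probability below $\mu^{1-t/m}$. They matched this
bound for two players, and for many players they obtained the exponent
$1-O(t/m)$. We close the gap: the optimal exponent is $1-t/m$ for all $t<m$, even
when a majority is faulty and however large $m$ is. When $\mu$ is given, we
construct a protocol with error $O\big(\frac{m}{m-t}\,\mu^{1-t/m}\big)$, which is
optimal up to a constant factor whenever a constant fraction of the players is
honest. We also construct one protocol for all densities at once, at the price of
a factor that is polylogarithmic in $1/\mu$. Both protocols divide the choice into
many small deletions and give each player an equal share of the resulting
influence on the outcome.
\end{abstract}

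\section{Background, Definitions, and Summary of Results}

The \emph{full-information model} of Ben-Or and Linial \cite{BL89} describes
distributed computation without secrets. Every message is broadcast, messages are
not simultaneous, and faulty players have unlimited computational power. The
basic task in this model is to make a joint random choice. Its best known
instances are coin flipping and leader election; see the survey \cite{Dod06}.

We study the general task, which is called \emph{collective sampling} or
\emph{random selection} \cite{GGL98,GVZ06}. The players select an element of a
large set. Some bias is unavoidable, so the aim is that rare events remain as rare
as possible.

\subsection{Protocols, coalitions, and densities}

Throughout, there are $m\ge2$ players and a universe $U$ of size $N\geq 2$. The
\emph{density} of $S\subseteq U$ is $|S|/N$.

\begin{definition}
{\bf (Protocol).} A protocol over $U$ is a finite rooted tree whose leaves are
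labeled by elements of $U$. Each internal node belongs to a player and carries a
probability distribution over its children. An execution walks from the root to a
leaf and outputs its label. At each internal node the owner announces the next
node. An \emph{honest} owner draws it from the prescribed distribution.
\end{definition}

\begin{definition}
{\bf (Coalition and value).} A coalition is a set $B$ of $t<m$ \emph{faulty}
players, fixed before the execution. At its nodes the coalition picks any child,
as a function of the whole history. The remaining players are honest. For a
protocol $\Pi$ and a \emph{target} $S\subseteq U$, the \emph{value}
$\Val(\Pi,B,S)$ is the largest probability, over the strategies of $B$, that the
output lies in $S$. We write $\beta=t/m$ and $\alpha=1-\beta$ for the fractions of
faulty and honest players.
\end{definition}

The protocol is chosen first, so both $B$ and $S$ may depend on it. We write
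$\log$ for the logarithm in base $2$. All constants hidden in $O(\cdot)$ are
absolute.

\paragraph*{Applications.}
Suppose that the players run a randomized procedure that fails on a
$\mu$-fraction of its random strings, and that they generate the string together.
The target is then the set of failing strings, and the value is the failure
probability under attack. If a protocol has value about $\mu^{\gamma}$, then an
error of $2^{-s}$ under attack calls for a procedure whose own error is
$2^{-s/\gamma}$. The exponent $\gamma$ is therefore the rate at which ordinary
reliability is converted into reliability against a coalition.

\begin{example}
Let each player announce $b$ bits, and output their concatenation. Let $S$ consist
of the strings whose last block equals the first. Its density is $2^{-b}$, yet
the last player alone forces the output into $S$. Giving every player the same
number of bits thus guarantees no positive exponent.\hfill$\triangleleft$
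\end{example}

\subsection{The gap in the exponent}

Goldreich, Goldwasser, and Linial proved the following limitation.

\begin{proposition}[\cite{GGL98}]
\label{prop:lower}
Let $\Pi$ be a protocol, let $t<m$, and let $\mu\in(0,1]$ be a multiple of $1/N$.
There are a coalition $B$ of size $t$ and a target $S$ of density $\mu$ with
$\Val(\Pi,B,S)\ge\mu^{1-\beta}$.
\end{proposition}

For two players they gave a protocol with value $O(\sqrt\mu)$, which is tight. For
$m$ players they gave a protocol with exponent $1-O(\beta)$, which is meaningful
when $\beta$ is small. Gradwohl, Vadhan, and Zuckerman \cite{GVZ06} later
constructed protocols that withstand a faulty majority. To our knowledge, it has
remained open whether the exponent $1-\beta$ can be attained in general. We show
that it can. There are two versions of the question, according to whether the
protocol is designed for one density or for all of them.

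\subsection{Targets of a given density}

In the formulation of \cite{GVZ06}, a protocol is
\emph{$(\beta,\mu,\varepsilon)$-resilient} if its value is at most $\varepsilon$
for all coalitions of at most $\beta m$ players and all targets of density at
most $\mu$.

\begin{theorem}
\label{thm:given}
There is an absolute constant $C$ with the following property. For all $m$, $U$,
and $\mu\in(0,1]$ there is a protocol $\Pi$ such that, for every coalition $B$ and
every target $S$ of density at most $\mu$,
\[
\Val(\Pi,B,S)\le \frac{C}{1-\beta}\cdot\mu^{1-\beta}.
\]
\end{theorem}

Together with Prop.~\ref{prop:lower}, this determines the tradeoff. When $\beta$
is bounded away from $1$, the best possible $\varepsilon$ is $\mu^{1-\beta}$ up to
a constant factor that does not depend on $m$, $N$, or $\mu$. The protocol does
not need to know $t$.

\subsection{Targets of all densities}

The protocols of \cite{GGL98} do not depend on $\mu$. The optimal exponent can be
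attained in this stronger sense too.

\begin{theorem}
\label{thm:all}
There is an absolute constant $C$ with the following property. For all $m$ and $U$
there is a protocol $\Pi$ such that, for every coalition $B$ and every target $S$,
of any density $\mu>0$,
\[
\Val(\Pi,B,S)\le\Big(\frac{2}{1-\beta}\Big)^{C}\cdot R^{\beta}\cdot\mu^{1-\beta},
\qquad\text{where } R=\min\big\{\sqrt m,\ \log N,\ \log^2(2/\mu)\big\}.
\]
\end{theorem}

For fixed $\beta$ the bound is $\mu^{1-\beta-o(1)}$ as $\mu\to0$, uniformly in $m$
and $N$. For fixed $m$ it is within a constant factor of $\mu^{1-t/m}$, which
extends the two-player theorem of \cite{GGL98}. In both of our protocols the
output is exactly uniform when all players are honest.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Faulty players & Value\\
\hline
Lower bound \cite{GGL98} & any $t<m$ & at least $\mu^{1-\beta}$\\
Two players \cite{GGL98} & one & $O(\mu^{1/2})$\\
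Many players \cite{GGL98} & a small fraction & roughly $\mu^{1-O(\beta)}$\\
\hline
Given density (Thm.~\ref{thm:given}) & any $t<m$ & $O(\mu^{1-\beta}/\alpha)$\\
All densities (Thm.~\ref{thm:all}) & any $t<m$ &
 $(2/\alpha)^{O(1)}R^\beta\mu^{1-\beta}$\\
\hline
\end{tabular}
\caption{Bounds on the probability of hitting a target of density $\mu$.}
\end{figure}

\begin{remark}
{\bf (Scope).} Our results concern the error probability only. One component of
the protocols is obtained by the probabilistic method, and we do not match the
efficiency of \cite{GGL98} or the round complexity of \cite{GVZ06}. Because of the
leading constants, our bounds are of interest for small $\mu$. We do not know
whether the factor $R^\beta$ in Thm.~\ref{thm:all} can be removed.
\end{remark}

\subsection{Weighted players and general distributions}

The bounds can be made independent of $m$ and $N$, so they extend to players with
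unequal stakes and to non-uniform choices.

\begin{corollary}
Let the players have positive rational weights that sum to $1$, and let $D$ be a
distribution on $U$ with rational probabilities. Thms.~\ref{thm:given}
and~\ref{thm:all} remain true when $\beta$ denotes the weight of $B$, the density
of $S$ is replaced by $D(S)$, and $R=\log^2(2/\mu)$.
\end{corollary}

\begin{proof}
Let each player simulate a number of virtual players proportional to her weight.
Write $D$ as the image of the uniform distribution on a finite set $U'$, run the
protocol over $U'$, and output the image of the result. The preimage of $S$ has
density $D(S)$.
\end{proof}

\subsection{Related work}

Leader election against coalitions of linear size was achieved by Alon and Naor
\cite{AN93}, and with optimal resilience by Boppana and Narayanan \cite{BN00}. It
is impossible without an honest majority \cite{Sak89}. Even with an honest
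majority, letting a leader choose the outcome does not solve our problem, since
the probability of a faulty leader does not decrease with $\mu$. The number of
rounds needed for selection is studied in \cite{RZ01,Fei99,SV08,GVZ06,CGRS25}, and
connections with randomness condensers in \cite{CGRS24}.

We use several ideas from this literature. Our ordering of the players applies
Feige's lightest-bin rule \cite{Fei99} recursively. Our auxiliary selection
protocol is a randomly labeled game tree, in the spirit of \cite{AN93}. Letting
players eliminate candidates in turn goes back to \cite{Sak89,ORV94}, and is used
for sampling in \cite{GVZ06}. Shrinking the universe gradually while preserving
the density of the target is the plan of the two-player protocol of \cite{GGL98},
and replacing the universe by a small sample appears in \cite{RZ01,SV08,GVZ06}.
What is new is a way of scheduling small deletions that loses nothing in the
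exponent. It confines the lossy auxiliary protocol to choices whose total effect
is bounded independently of $\mu$.

\subsection{Outline of the paper}

Sec.~\ref{sec:elim} develops the accounting that yields the exponent $1-\beta$.
Sec.~\ref{sec:all} constructs the auxiliary protocol and proves
Thm.~\ref{thm:all}. Sec.~\ref{sec:given} derives Thm.~\ref{thm:given}, and
Sec.~\ref{sec:conc} lists some remaining questions.

The only external tool is Hoeffding's inequality \cite{Hoe63}: a sum of $s$ values
drawn uniformly, with or without replacement, from a finite population in $[0,1]$
exceeds its mean by $\tau>0$ or more with probability at most $e^{-2\tau^2/s}$.
The same holds for the lower tail. By integration, the deviation has $L^q$ norm
$O(\sqrt{qs})$ for all $q\ge1$.

\section{Elimination Protocols}
\label{sec:elim}

In this section we bound what a coalition gains when the players delete candidates
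in turn. We begin with the lower bound, whose proof shows what an optimal protocol
has to do.

\subsection{Warm up; revisiting the lower bound}

\begin{proof}[Proof of Prop.~\ref{prop:lower}]
Let $P$ be the law of the execution when everyone is honest. Let $S$ consist of
the $\mu N$ most likely outputs, so that its probability $p$ is at least $\mu$.
Let $Q$ be $P$ conditioned on an output in $S$. For a path $\pi$ in the support of
$Q$, let $P_i(\pi)$ and $Q_i(\pi)$ be the products of the transition probabilities
at the nodes of player $i$ under the two laws. Then
$\prod_i Q_i(\pi)/P_i(\pi)=1/p$, so the numbers $c_i=\E_Q[\ln(Q_i/P_i)]$ sum to
$\ln(1/p)$.

Let $B$ consist of $t$ players with the largest $c_i$. They use the transition
probabilities of $Q$ wherever these are defined. By Jensen's inequality, they
succeed with probability at least
\[
\E_Q\Big[\prod_{i\notin B}\frac{P_i}{Q_i}\Big]
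\ge\exp\Big(-\sum_{i\notin B}c_i\Big)\ge p^{1-\beta}\ge\mu^{1-\beta}.\qedhere
\]
\end{proof}

Intuitively, a protocol hands out a total budget of $\ln(1/\mu)$, and a coalition
multiplies its chances by the exponential of its share. To match the bound, we
must keep that share close to a $\beta$-fraction. It is not enough to do so in
expectation.

\begin{example}
\label{ex:halving}
Let $N=2^L$ and let $S$ be a singleton. In each of $L$ steps a speaker deletes
half of the surviving elements, and an honest speaker deletes a random half.
Suppose even that a trusted party draws the speakers independently and uniformly.
The target survives a step with probability $\beta+(1-\beta)/2$, so the value is
$\mu^{1-\log(1+\beta)}$. This exponent is smaller than $1-\beta$ for all
$0<\beta<1$. The loss comes from the fluctuations of the coalition's share, and we
will reduce them by making the steps small.\hfill$\triangleleft$
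\end{example}

\subsection{Ordering the players}

In the absence of a trusted party, the players choose the speakers themselves.

\begin{lemma}
\label{lem:order}
There is a protocol that outputs an ordering of the players and has the following
property. Let $H_j$ be the number of honest players in the first $j$ positions,
and let $Z_j=\max\{0,\alpha j-H_j\}$. For every coalition and strategy, every
$1\le j\le m$, and every $q\ge1$, we have $\|Z_j\|_q=O(\sqrt{qj})$.
\end{lemma}

\begin{proof}
A \emph{block} is an interval of positions together with equally many players. We
start with a single block. A block of size $s\ge2$ is split as follows. Each
member announces a bit, and honest members toss a fair coin. The less popular bit,
or $0$ in case of a tie, is announced by at most $s'=\lfloor s/2\rfloor$ members.
These members, completed to $s'$ players by a fixed rule, form the \emph{left}
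block and receive the first $s'$ positions. The others form the right block. We
continue until all blocks are singletons.

Since $Z_m=0$, let $j<m$. Let $I_0\supset\dots\supset I_r$ be the blocks that
contain both positions $j$ and $j+1$. Their intervals do not depend on the
execution, and their sizes satisfy $s_{i+1}\le 2s_i/3$. Let $u_i\le j$ be the
number of positions of $I_i$ that are at most $j$. Let $h_i$ and $h_i'$ be the
numbers of honest players in $I_i$ and in its left block, whose size is $s_i'$. We
track the estimate
\[
F_i=(\text{number of honest players to the left of }I_i)+u_ih_i/s_i .
\]
Then $F_0=\alpha j$, and we put $F_{r+1}=H_j$. With $e_i=h_i'-h_is_i'/s_i$,
substitution gives $F_{i+1}-F_i=c_ie_i$, where
\[
c_i=\begin{cases}u_i/s_i' & \text{if } u_i\le s_i',\\
(s_i-u_i)/(s_i-s_i') & \text{if } u_i>s_i'.\end{cases}
\]
In both cases $0\le c_i\le\min\{1,u_i/s_i'\}\le\min\{1,3j/s_i\}$.

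Let $b_i$ be the number of honest members of $I_i$ who announce $1$. Whichever bit
is less popular, $h_i'\ge\min\{b_i,h_i-b_i\}$, so $e_i\ge-|b_i-h_i/2|$. Given the
history before this vote, $b_i$ is a sum of $h_i\le s_i$ independent fair bits.
Hence $\|b_i-h_i/2\|_q=O(\sqrt{qs_i})$, and the triangle inequality gives
\[
\|Z_j\|_q\le O(\sqrt q)\cdot\sum_{i=0}^r
\min\Big\{\sqrt{s_i},\frac{3j}{\sqrt{s_i}}\Big\}=O(\sqrt{qj}).
\]
For the last step, the terms with $s_i\le j$ and those with $s_i>j$ are each
bounded by a geometric series.
\end{proof}

We number the steps of an elimination \emph{backwards}, so step $1$ is the last
one. The speaker of step $i$ is the player whose position is congruent to $i$
modulo $m$. Let $\xi_i$ be $1$ if this player is faulty and $0$ otherwise.

\begin{lemma}
\label{lem:share}
For every $A$ there is a constant $C_A$ with the following property. Let
$\omega_1\ge\omega_2\ge\dots\ge0$ be a fixed sequence with finitely many nonzero
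terms and $\sum_{p=1}^m\omega_p/\sqrt p\le A$. If the ordering is produced by
Lem.~\ref{lem:order}, then for every coalition and strategy,
\[
\E\Big[\exp\Big(\sum_{i\geq 1}\omega_i(\xi_i-\beta)\Big)\Big]\le C_A .
\]
\end{lemma}

\begin{proof}
For $1\le p\le m$, put $a_p=\sum_{r\ge0}(\omega_{p+rm}-\omega_{m+rm})$. Then
$a_1\ge\dots\ge a_m=0$. Moreover,
$a_p\le\sum_{r\ge0}(\omega_{p+rm}-\omega_{p+(r+1)m})=\omega_p$. The partial sums
$\sum_{p\le j}(\xi_p-\beta)=\alpha j-H_j$ are at most $Z_j$, and they vanish for
$j=m$. Summation by parts yields
\[
\sum_{i\ge1}\omega_i(\xi_i-\beta)=\sum_{p=1}^m a_p(\xi_p-\beta)
\le Z:=\sum_{j=1}^{m-1}(a_j-a_{j+1})Z_j .
\]
We have $\sum_j(a_j-a_{j+1})\sqrt j=\sum_p a_p(\sqrt p-\sqrt{p-1})\le A$. Thus
Lem.~\ref{lem:order} gives $\|Z\|_q\le cA\sqrt q$ for an absolute constant $c$.
Finally, $\E[e^Z]\le1+\sum_{q\ge1}(cA\sqrt q)^q/q!$, and this series converges
because $q!\ge(q/e)^q$.
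\end{proof}

\subsection{A framework for elimination}

Fix sizes $n_T>\dots>n_0=1$. An \emph{elimination} starts with $n_T$ candidates,
orders the players by Lem.~\ref{lem:order}, and performs steps $T,\dots,1$. In
step $i$ the speaker reduces the number of survivors from $n_i$ to $n_{i-1}$. We
require that, given the history, an honest speaker deletes every survivor with the
same probability. Other communication may take place between steps. The output is
the last survivor. We write
\[
w_i=\ln\frac{n_i}{n_{i-1}}\qquad\text{and}\qquad W_J=\sum_{i=1}^J w_i\xi_i .
\]
The last $J$ steps have total weight $\sum_{i\le J}w_i=\ln n_J$, and $W_J$ is the
coalition's share of it. Note that $W_J$ is determined by the ordering.

\begin{lemma}
\label{lem:elim}
Fix a set of target candidates, and let $X_i$ be its density among the survivors
when $n_i$ of them remain. Given any history up to the moment when $n_J$ survivors
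remain, which includes the ordering, the output is a target with probability at
most $X_Je^{W_J}$.
\end{lemma}

\begin{proof}
The number of surviving targets never grows, so $X_{i-1}\le e^{w_i}X_i$. If the
speaker of step $i$ is honest, each target survives with probability
$n_{i-1}/n_i$, so the conditional expectation of $X_{i-1}$ is $X_i$. Hence
$X_ie^{W_i}$ is a supermartingale as $i$ runs from $J$ down to $0$. Its last term
$X_0$ is the indicator that the output is a target.
\end{proof}

When all players are honest, each candidate is output with probability
$\prod_i n_{i-1}/n_i=1/n_T$.

\section{Sampling for All Densities}
\label{sec:all}

In this section we prove Thm.~\ref{thm:all}. Applying Lem.~\ref{lem:elim} from the
very first step would give a bound of about $\mu N^\beta$. We want to apply it
only when about $1/\mu$ candidates remain, so we must keep the coalition from
gaining earlier. To this end we arrange the survivors on a circle and allow only
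the deletion of arcs. If the targets are numerous and well spread, it hardly
matters which arcs are deleted. Choosing the arrangement is itself a sampling
problem, but bad arrangements are so rare that a very weak protocol suffices.

\subsection{A weak selection protocol}

\begin{lemma}
\label{lem:weak}
For every $m$ and every nonempty finite set $\Omega$ there is a protocol $\Pi$
over $\Omega$ such that, for every coalition $B$, every $x>0$, and every
$F\subseteq\Omega$ of density at most $e^{-x}$,
\[
\Val(\Pi,B,F)=O\big(1/(\alpha^6x)\big).
\]
\end{lemma}

\begin{proof}
The players are ordered by Lem.~\ref{lem:order}. They then play rounds
$r,r-1,\dots,1$, where $r$ is chosen below. In round $j$, the players in positions
$1,\dots,j$, taken modulo $m$, each announce a symbol from $\{1,\dots,2^j\}$.
Honest players choose uniformly. A fixed table $g$ maps the complete sequence of
symbols to the output in $\Omega$.

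Call $F$ \emph{$J$-small} if its density is at most $2^{-34J^3}$, where $J\ge1$ is
an integer.

\begin{claim}
\label{cl:table}
There are $r$ and $g$ such that, for every $J\geq 1$ and every $J$-small set $F$,
the following holds. Given any ordering in which one of the first $J$ positions is
honest, the output lies in $F$ with probability at most $2^{-J}$.
\end{claim}

The lemma is trivial for $x<34$. Otherwise let $J=\lfloor(x/34)^{1/3}\rfloor$, so
that $F$ is $J$-small. If $J\ge m$, one of the first $J$ positions is honest. If
$J<m$ and none is, then $Z_J=\alpha J$. By Lem.~\ref{lem:order} with $q=6$ and
Markov's inequality, this has probability $O(1/(\alpha^6J^3))$. The value is
therefore at most $2^{-J}+O(1/(\alpha^6J^3))=O(1/(\alpha^6x))$.
\end{proof}

\paragraph{Proof of Claim~\ref{cl:table}.}
Draw the entries of $g$ independently and uniformly from $\Omega$. Fix $J<r$, a
nonempty $J$-small set $F$, and an index $h\le J$. A \emph{node of height $j$} is
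a sequence of symbols for rounds $r,\dots,j+1$. Its \emph{worth} is the largest
probability of reaching an output in $F$ from it, when the $h$-th symbol of every
round that has one is uniform and an adversary chooses all other symbols. If
position $h$ is honest, the worth of the root bounds the probability in the claim.

For $j\ge J$, put $\theta_j=\sum_{i=J+1}^{j}2^{-i}<2^{-J}$. Call a node of height
$j$ \emph{heavy} if its worth exceeds $\theta_j$, and let $p_j$ be the probability
over $g$ that a given such node is heavy. We show that
\begin{equation}
\label{eq:heavy}
p_j\le 2^{-2(j+3)^2-2^{j-J}} .
\end{equation}
A node of height $J$ has $\prod_{i\le J}2^{i^2}\le2^{J^3}$ leaves below it, and
its worth is $0$ unless one of them is mapped into $F$. So $p_J\le2^{-33J^3}$,
which implies \eqref{eq:heavy} for $j=J$.

A node of height $j>J$ has $2^{j^2}$ descendants of height $j-1$. Because the
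$h$-th symbol is uniform, each is reached with probability at most $2^{-j}$. If at
most one of them is heavy, then the worth of the node is at most
$\theta_{j-1}+2^{-j}=\theta_j$. The descendants depend on disjoint parts of $g$,
so $p_j\le(2^{j^2}p_{j-1})^2$. Since $4(j+2)^2-2j^2\ge2(j+3)^2$, we obtain
\eqref{eq:heavy} by induction.

A nonempty $J$-small set exists only if $2^{34J^3}\le|\Omega|$. Thus the triples
$(F,J,h)$ form a finite set that does not depend on $r$. For each of them the root
is heavy with probability at most $2^{-2^{r-J}}$. For large $r$, a union bound
gives a table for which the root is heavy for none of them.\hfill$\triangleleft$

\subsection{The protocol}

Let $K=\max\{2,\lceil\min\{\sqrt m,\log N\}\rceil\}$, and for $\ell\ge1$ let
$k_\ell=\min\{K,(\ell+1)^2\}$. The \emph{level} of an integer $n\ge2$ is
$\ell(n)=\lceil\log n\rceil$. When $n$ candidates survive, the next step deletes
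\[
d(n)=\max\{1,\lfloor n/k_{\ell(n)}\rfloor\}
\]
of them. Starting from $N$, this defines the sizes $N=n_T>\dots>n_0=1$.
\emph{Phase $\ell$} consists of the steps $i$ with $\ell(n_i)=\ell$. The protocol
is the following elimination on $U$.

\begin{enumerate}
\item Order the players by Lem.~\ref{lem:order}. This fixes the speakers of all
steps.
\item For $\ell=\ell(N),\dots,1$, play phase $\ell$:
\begin{enumerate}
\item Let $V$ be the set of survivors. Use Lem.~\ref{lem:weak} to select an
\emph{arrangement}, that is, a bijection between $V$ and the cycle
$\mathbb Z_{|V|}$. This call makes its own fresh ordering.
\item In each step $i$ of the phase, the speaker names a survivor. This survivor
and the next $d(n_i)-1$ survivors along the cycle are deleted. An honest speaker
names a uniformly random survivor.
\end{enumerate}
\item Output the last survivor.
\end{enumerate}

An honest speaker deletes each survivor with probability $d(n_i)/n_i$, whatever
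the arrangement is. So Lem.~\ref{lem:elim} applies.

Since $k_\ell\ge2$, we have $n/(2k_{\ell(n)})\le d(n)\le n/2$. The steps of phase
$\ell$ start at sizes in $(2^{\ell-1},2^\ell]$, and each of them deletes more than
$2^{\ell-2}/k_\ell$ candidates. This gives two facts.
\begin{itemize}
\item[(F1)] Phase $\ell$ has at most $2k_\ell$ steps.
\item[(F2)] More than a quarter of the candidates that enter a phase survive it.
\end{itemize}

\subsection{Analysis}

\begin{proof}[Proof of Thm.~\ref{thm:all}]
Fix a coalition, a strategy, and a target $S$ of density $\mu>0$. The first claim
says that the coalition gets no more than its fair share of any final segment of
the steps.

\begin{claim}
\label{cl:late}
For every $J\le T$, we have $\E[e^{W_J}]=O(n_J^{\beta})$.
\end{claim}

The second says that the coalition gains little while targets are plentiful.

\begin{claim}
\label{cl:early}
Suppose that phase $\ell$ starts with $n$ survivors and that
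$\lambda=\mu n/k_\ell\ge1$. Let $X$ and $X'$ be the densities of $S$ among the
survivors before and after the phase. Given any history before the phase,
\[
\E[X'+\mu]\le(1+\eta(\lambda))(X+\mu),\qquad\text{where }
\eta(\lambda)=40\lambda^{-1/4}+4\min\{1,c\,\alpha^{-6}\lambda^{-1/2}\}
\]
and $c$ is an absolute constant.
\end{claim}

Put $\lambda_\ell=\mu2^{\ell-1}/k_\ell$, which is a lower bound on $\mu n/k_\ell$
in phase $\ell$. For $\ell\ge2$,
\[
\frac{\lambda_{\ell+1}}{\lambda_\ell}\ge2\Big(\frac{\ell+1}{\ell+2}\Big)^2
\ge\frac98 .
\]
Let $L$ be the least integer with $L\ge2$ and $\lambda_L\ge1$, and let $J$ be the
largest index with $n_J\le2^L$. These two numbers are used only in the analysis.

The phases played before the size $n_J$ is reached are those with $\ell>L$, if
there are any. Claim~\ref{cl:early} applies to each of them, with
$\lambda\ge(9/8)^{\ell-L}$. The function $\eta$ is nonincreasing, and
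$\sum_{i\ge1}\eta((9/8)^i)=O(\log(2/\alpha))$. The initial density is $\mu$, so
given any history $\mathcal O$ of the initial ordering,
\[
\E[X_J\mid\mathcal O]\le2\mu\prod_{i\ge1}\big(1+\eta((9/8)^i)\big)
\le(2/\alpha)^{O(1)}\mu .
\]
Recall that $\mathcal O$ determines $W_J$. By Lem.~\ref{lem:elim} and
Claim~\ref{cl:late},
\begin{equation}
\label{eq:main}
\Pr[\text{output}\in S]\le\E\big[e^{W_J}\,\E[X_J\mid\mathcal O]\big]
\le(2/\alpha)^{O(1)}\mu\,2^{\beta L}.
\end{equation}

It remains to show that $2^L=O(R/\mu)$. This is clear if $L=2$, since $R\ge1$.
Otherwise $\lambda_{L-1}<1$, that is, $2^L<4\min\{K,L^2\}/\mu$. In particular
$2^L<4L^2/\mu$, which forces $L=O(\log(2/\mu))$. Also
$K\le2\min\{\sqrt m,\log N\}$. Hence $\min\{K,L^2\}=O(R)$, and \eqref{eq:main}
proves the theorem.
\end{proof}

We turn to the two claims.

\paragraph{Proof of Claim~\ref{cl:late}.}
Because of rounding, the weights $w_i$ need not be monotone. We compare them with
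\[
\omega_i=-\ln\big(1-1/k_{\ell(n_i)}\big)\quad\text{for } i\le J,
\qquad \omega_i=0\quad\text{for } i>J,
\]
which form a nonincreasing sequence. The numbers $d(n_i)/n_i$ and
$1/k_{\ell(n_i)}$ lie in $[0,1/2]$ and differ by at most $1/n_i$. So
$|w_i-\omega_i|\le2/n_i$ for $i\le J$, and (F1) gives
\begin{equation}
\label{eq:rounding}
\sum_{i\le J}|w_i-\omega_i|\le\sum_{\ell\ge1}2(\ell+1)^2\cdot2^{2-\ell}=O(1).
\end{equation}

Next we check the hypothesis of Lem.~\ref{lem:share}. If step $i$ lies in phase
$\ell$, then $i\le2(\ell+1)^3$ by (F1). Therefore
\[
\omega_i\le\frac2{k_\ell}\le\frac2K+\frac2{(\ell+1)^2}\le\frac2K+4i^{-2/3}.
\]
We also have $\min\{m,T\}\le2K^2$. Indeed, either $K\ge\sqrt m$, or $K\ge\log N$,
in which case there are at most $K$ phases of at most $2K$ steps each. It follows
that
\[
\sum_{p=1}^m\frac{\omega_p}{\sqrt p}
\le\frac2K\sum_{p\le2K^2}p^{-1/2}+4\sum_{p\ge1}p^{-7/6}=O(1).
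\]
By \eqref{eq:rounding},
\[
W_J-\beta\ln n_J=\sum_{i\le J}w_i(\xi_i-\beta)
\le\sum_{i\ge1}\omega_i(\xi_i-\beta)+O(1),
\]
and Lem.~\ref{lem:share} completes the proof.\hfill$\triangleleft$

\paragraph{Proof of Claim~\ref{cl:early}.}
Write $k=k_\ell$. Let $M=Xn$ be the number of surviving targets. We may assume
$M>0$, since otherwise $X'=0$. Put $\bar M=(X+\mu)n$, so that $\bar M\ge M$ and
$\bar M\ge k\lambda$.

Let $q=\lceil k\sqrt\lambda\rceil$. Since $k\sqrt\lambda\le k\lambda\le n$, we
have $q\le n$. Cut $\mathbb Z_n$ into $q$ fixed arcs, called \emph{cells}, of
length at most $2n/q$ each. For $I\subseteq\mathbb Z_n$, let $M(I)$ be the number
of targets that the arrangement places in $I$. Call the arrangement \emph{good} if
every union of cells $I'$ satisfies
\[
M(I')\le X|I'|+\tau,\qquad\text{where }\tau=2\lambda^{-1/4}\bar M .
\]
In a uniformly random arrangement the targets occupy a uniformly random set of $M$
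positions. By Hoeffding's inequality, a given $I'$ violates the condition with
probability at most $e^{-2\tau^2/M}\le e^{-8k\sqrt\lambda}$. There are
$2^q\le e^{2k\sqrt\lambda}$ unions of cells, so the arrangements that are not good
have density at most $e^{-\sqrt\lambda}$. This set of arrangements is determined
before the phase starts. By Lem.~\ref{lem:weak}, one of them is selected with
probability at most $\min\{1,c\,\alpha^{-6}\lambda^{-1/2}\}$. In that case we use
the bound $X'\le4X$, which follows from (F2).

Suppose now that the arrangement is good, and let $I$ be the set of positions that
survive the phase. Each step deletes the survivors in one arc, so by (F1) the set
$I$ is a union of at most $2k$ arcs. Let $I'$ be the union of the cells that meet
$I$. At most $4k$ of these cells are not contained in $I$, so
$|I'|\le|I|+8kn/q\le|I|+8n/\sqrt\lambda$. Hence
\[
M(I)\le M(I')\le X|I|+\frac{8Xn}{\sqrt\lambda}+\tau
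\le X|I|+10\lambda^{-1/4}\bar M .
\]
Dividing by $|I|\ge n/4$ gives $X'\le X+40\lambda^{-1/4}(X+\mu)$. The two cases
together prove the claim.\hfill$\triangleleft$

\section{Sampling for a Given Density}
\label{sec:given}

In this section we prove Thm.~\ref{thm:given}. The factor $R^\beta$ arose because
the deleted arcs are short: a faulty speaker can start to avoid the targets when
about $k_\ell$ of them remain. If $\mu$ is known, we can skip this range by
passing at once to a list of about $1/\mu$ elements. We first show that such a
list contains few targets.

\begin{lemma}
\label{lem:list}
Let $n=\lfloor1/\mu\rfloor$, and select $(u_1,\dots,u_n)$ by the protocol of
Thm.~\ref{thm:all} over $U^n$. Let $S\subseteq U$ have density at most $\mu$, and
let $Y$ be the number of indices $i$ with $u_i\in S$. For every coalition and
strategy, $\E[Y]=O(1/\alpha)$.
\end{lemma}

\begin{proof}
For $\delta\in(0,1]$ we have $\log(2/\delta)=O(\delta^{-\alpha/4}/\alpha)$. So by
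Thm.~\ref{thm:all} there is an absolute constant $C_1$ such that every set of
lists of density at most $\delta$ is hit with probability at most
$(e/\alpha)^{C_1}\delta^{\alpha/2}$. The lists with $Y\ge j$ have density at most
$\binom nj\mu^j\le1/j!$.

Let $C_2=\max\{e^2,4C_1\}$. For $j\ge C_2/\alpha$ we have
$j!\ge(j/e)^j\ge(e/\alpha)^j$, and thus
\[
\Pr[Y\ge j]\le(e/\alpha)^{C_1-\alpha j/2}\le(e/\alpha)^{-\alpha j/4}
\le e^{-\alpha j/4}.
\]
Bounding the remaining terms by $1$, we get
$\E[Y]=\sum_{j\ge1}\Pr[Y\ge j]\le(C_2+4)/\alpha$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:given}]
The players select a list as in Lem.~\ref{lem:list}. They then run an elimination
on the indices $1,\dots,n$, with a fresh ordering, in which each step deletes a
single index. An honest speaker deletes a uniformly random surviving index. If
index $i$ remains, the output is $u_i$.

Here $n_i=i+1$ and $w_i=\ln(1+1/i)\le1/i$ for $1\le i\le n-1$. These weights
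decrease, and $\sum_pw_p/\sqrt p\le\sum_pp^{-3/2}<3$. Condition on the history of
the selection of the list. Lem.~\ref{lem:share} gives
$\E[e^{W_{n-1}}]=O(n^\beta)$, and the indices with $u_i\in S$ have density $Y/n$.
By Lem.~\ref{lem:elim}, the conditional probability of an output in $S$ is
$O(Yn^{-\alpha})$. We take expectations, and use Lem.~\ref{lem:list} and
$n\ge1/(2\mu)$:
\[
\Pr[\text{output}\in S]=O\big(\E[Y]\,n^{-\alpha}\big)
=O\big(\mu^{\alpha}/\alpha\big).\qedhere
\]
\end{proof}

\section{Conclusions}
\label{sec:conc}

The lower bound $\mu^{1-t/m}$ of Goldreich, Goldwasser, and Linial has the right
exponent for every number of players and every coalition size. For a given density
and a constant fraction of honest players, it is tight up to a constant factor. In
particular, the optimal exponent does not jump when the honest players lose their
majority, although leader election becomes impossible at that point.

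Three questions remain. The first is whether a single protocol can be within a
constant factor of the lower bound for all densities when $m$ is unbounded. The
second is whether the factor $1/(1-\beta)$ in Thm.~\ref{thm:given} is needed when
almost everyone is faulty. The third is how many rounds, and how much computation,
the optimal exponent requires.

\end{document}
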